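# Counting stable periodic orbits near a bifurcating slow manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the stable long periodic orbits of slow-fast Hamiltonian systems in which a slowly rotating phase drives a normally elliptic slow manifold through a pitchfork bifurcation and back. Let $\epsilon$ be the ratio of the time scales. On average there is one stable orbit per $\pi\epsilon/4$ of action, over the whole range from actions of order $\epsilon$ up to small actions of order one. Unless one explicit constant vanishes, the number with action below $I$ is asymptotic to $4I/(\pi\epsilon)$ for every $\epsilon$, provided $\epsilon\ln^2\epsilon^{-1}\le I\ll1$. For actions of order $\epsilon$ the variance of the count equals its mean in the limit. Hence, for most $\epsilon$, the nearest stable orbit lies at the optimal distance $O(\epsilon^{1/3})$ from the slow manifold. The proof rests on one formula for the return map that covers both the Painlevé regime and the separatrix crossing regime.

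## 1. Introduction

The simplest system of the kind studied here is
$$\dot x=y,\qquad \dot y=x(\sin u-2x^2),\qquad \dot u=\epsilon,\qquad u\in\mathbb R/2\pi\mathbb Z. \tag{1}$$
For frozen $u$ the origin is a centre when $\sin u<0$. When $\sin u>0$ it is a saddle, and its figure-eight separatrix encloses two new centres. The centres form a slow manifold $S$, which loses normal ellipticity at $u=0$ and $u=\pi$. We ask how many stable periodic orbits follow $S$, and how closely.

Without a bifurcation, periodic orbits on an elliptic slow manifold are described by Gelfreich and Lerman [7]. In (1), however, an orbit that follows $S$ must cross the separatrix. The resulting jump of the action was computed in [1, 11, 15], and the change of phase in [2]. From these formulas Neishtadt, Sidorenko and Treschev [12] obtained of order $\epsilon^{-1}$ stable periodic orbits. Neishtadt, Simó, Treschev and Vasiliev [13] extended this to two degrees of freedom and gave an expression for the density of the orbits. In these works the action is bounded away from zero.

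For actions of order $\epsilon$ the passage is governed by the second Painlevé equation [17], whose connection problem was solved by Its and Kapaev [8]. Kristiansen [9] used this to find of order $\ln^2\epsilon^{-1}$ unstable orbits within $O(\epsilon^{1/3})$ of $S$. On stable orbits his main theorem makes three statements.

- Within this distance their number is typically $O(\ln^a\epsilon^{-1})$ for any $a>2/3$.
- They occur there for a set of $\epsilon$ whose guaranteed relative measure tends to zero.
- They always occur within $O(\epsilon^{1/3}\ln^{1/2}\ln\epsilon^{-1})$.

He conjectured that the number in the first statement is bounded for almost all $\epsilon$. He also asked for the distribution of orbits between his range and that of [12, 13].

**Summary of main results.**

(a) The number of periodic orbits has an explicit asymptotic formula, and all stable ones are symmetric.

(b) The mean number of stable orbits is $4/(\pi\epsilon)$ per unit of action, for all systems in the class, from actions of order $\epsilon$ through all small actions.

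(c) For most $\epsilon$ there is a stable orbit within $O(\epsilon^{1/3})$ of $S$, with no logarithmic loss.

(d) Slightly further from $S$, the law in (b) holds for every $\epsilon$ if and only if an explicit constant $\gamma$ is nonzero.

**Problem formulation.** We work with the class introduced in [9]:
$$\dot x=H_y,\quad \dot y=-H_x,\quad \dot u=\epsilon,$$
$$H=\tfrac12y^2\big(1+M(x^2,y^2,u)\big)-\tfrac12f(u)x^2+\tfrac12x^4\big(1+V(x^2,u)\big). \tag{2}$$
All functions are smooth and $2\pi$-periodic in $u$, with $M(0,0,0)=V(0,0)=0$ and $f'(0)=1$. We assume:

- (A1) $f(0)=f(\tau)=0$ for some $\tau\in(0,2\pi)$.
- (A2) $f>0$ on $(0,\tau)$ and $f<0$ on $(\tau,2\pi)$.
- (A3) $H$ is invariant under $u\mapsto\tau-u$.
- (A4) $1+M>0$.
- (A5) The equilibria $(\pm\kappa(u),0)$ born at $u=0$ continue as nondegenerate centres throughout $(0,\tau)$.

Put $\kappa=0$ outside $(0,\tau)$, so that $S=\{|x|=\kappa(u),\ y=0\}$. Write $\mathcal R(x,y)=(-x,-y)$ and $\mathcal E(x,y)=(x,-y)$.

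## 2. Main result

Let $u_o=\tau/2-\pi$ and $u_i=\tau/2$. A closed orbit of the frozen system is *outer* if it encloses the origin. It is *inner* if it encloses just one of the points $(\pm\kappa,0)$; we identify the two wells by $\mathcal R$. The action $I$ is the enclosed area divided by $2\pi$, and the frequencies are $\omega_o(I,u)$ and $\omega_i(I,u)$. The angle $\varphi$ increases with time and vanishes at the right-hand intersection with $y=0$.

On the section $u=u_o$ write $(I,\varphi)=(\epsilon z,w)$, and let $P$ be the return map. Fix $z_0>\ln2/(2\pi)$ and $\delta\in(0,\frac12]$. For an interval $J\subset[z_0,\infty)$, let $\mathcal P_\epsilon(J)$ be the set of pairs $\pm\xi$ such that
$$P\xi\in\{\xi,-\xi\},\qquad z\in J,\qquad |\sin(\Theta_o(z)+w)|\ge\delta,\qquad |\sin(\Theta_o(z)-w)|\ge\delta .$$
The phase $\Theta_o$ is defined in (9). As in [9], the last two conditions exclude orbits that linger near the saddle. A pair represents either two mirror orbits of period $2\pi/\epsilon$ or one orbit of period $4\pi/\epsilon$, and we count it as one orbit. It is *symmetric* if $\mathcal E\xi=\pm\xi$, and *stable* if $|\operatorname{tr}DP(\xi)|<2$. Let $N_\epsilon(J)$ be the number of stable orbits.

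Put $L=\ln\epsilon^{-1}$ and $\ell=\ell(z)=\ln\big(1/(\epsilon z)\big)$. Three constants of the system enter:
$$e_o=\int_{u_o}^0\omega_o(0,u)\,du,\qquad e_i=\int_0^{u_i}\omega_i(0,u)\,du,$$
$$\gamma=\lim_{a\to0^+}\Big(\int_{u_o}^{-a}\partial_I\omega_o(0,u)\,du+\frac12\int_a^{u_i}\partial_I\omega_i(0,u)\,du\Big)-\frac{\ln2}{2}.$$
For (1) we have $\partial_I\omega_o(0,u)=3/(2|\sin u|)$ and $\partial_I\omega_i(0,u)=-3/\sin u$. So $\gamma=-\frac12\ln2$, and $e_i/e_o=\sqrt2$.

Below, $J$ may depend on $\epsilon$, as long as its length $|J|$ is bounded below and $\epsilon\sup J\to0$.

**Main result.** *Every orbit in $\mathcal P_\epsilon(J)$ satisfies $\big||x|-\kappa(u)\big|+|y|\le C(\epsilon z)^{1/3}$ for all $u$. Moreover, the following hold as $\epsilon\to0$.*

$1^\circ$ *The total number of orbits is*
$$\#\mathcal P_\epsilon(J)=\Big(\frac{8}{\pi^3}\ln\frac1\delta+o(1)\Big)\int_J\ell^2\,dz .$$
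*Asymptotically half of them are symmetric. All the others are hyperbolic.*

$2^\circ$ *If $\Delta\to\infty$ and $\Delta\le\sqrt T$, the average of $N_\epsilon(J)$ over $\epsilon^{-1}\in[T,T+\Delta]$ is $(4/\pi+o(1))|J|$. For fixed $J$, $N_\epsilon(J)=O(L^{2/3})$ for every $\epsilon$.*

$3^\circ$ *Fix $J$, and choose $\epsilon$ in $[\epsilon_1^2,\epsilon_1]$ with probability proportional to $d\epsilon/\epsilon$. As $\epsilon_1\to0$, both the mean and the variance of $N_\epsilon(J)$ tend to $4|J|/\pi$. If $e_i/e_o$ is irrational and not a Liouville number, the same holds for $\epsilon$ uniform in $[\epsilon_1,\epsilon_1+\epsilon_1^{3/2}]$. In either case, the probability that no stable orbit lies within $c\,\epsilon^{1/3}$ of $S$ has upper limit $O(c^{-3})$.*

$4^\circ$ *Suppose $\gamma\ne0$, fix $\eta>0$, and let $\epsilon Z\to0$. Then, with no exceptional values of $\epsilon$,*
$$N_\epsilon([Z,2Z])\sim\frac4\pi Z\quad\text{if } Z\ge L^\eta,\qquad N_\epsilon([z_0,Z])\sim\frac4\pi Z\quad\text{if }Z\ge L^2 .$$
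*Both statements are false if $\gamma=0$.*

$5^\circ$ *If $|\gamma|<3/2$, then for every small $\epsilon$ there is a stable orbit within $O(\epsilon^{1/3}\ln^{1/3}\ln\epsilon^{-1})$ of $S$. For arbitrary $\gamma$ and any $\eta>0$ there is one within $O(\epsilon^{1/3}L^\eta)$.*

**Remark 1.** Regarding $3^\circ$: the order $\epsilon^{1/3}$ cannot be improved. Solutions at distance $o(\epsilon^{1/3})$ from $S$ would converge, after rescaling, to a solution of (7) below that vanishes for $s<0$ but not for $s>0$.

Write $\mu=4|J|/\pi$. The proportion of $\epsilon$ with $N_\epsilon(J)\ge n$ is asymptotically at most $\mu^2/(n(n-1))$. So Conjecture 1 of [9] holds outside a set of arbitrarily small proportion, although no bound can be independent of $J$. The proportion with $N_\epsilon(J)=0$ lies asymptotically between $1-\mu$ and $1/(1+\mu)$. For short windows, existence and non-existence therefore both have positive frequency. We do not settle the conjecture in its literal form; see Section 6.

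Regarding $5^\circ$: the first statement covers (1), and lowers the exponent $1/2$ of [9] to $1/3$. For $|\gamma|\ge3/2$ we do not recover the bound stated in [9]. The argument there compares the lengths of certain intervals with their spacing, both of order $1/L$, after discarding a remainder of order $1/L$ in the spacing. That remainder is governed by $\gamma$, and the intervals overlap only when $|\gamma|$ is small enough. Every real $\gamma$ occurs, as one sees by changing $V(0,u)$ on $(\tau,2\pi)$.

Regarding $z_0$: for a fixed compact $J\subset(0,\ln2/(2\pi))$, part $1^\circ$ and the bound $O(L^{2/3})$ hold with the same proofs.

**Outline.** Section 3 treats the passage away from the separatrix, across it, and in the Painlevé scaling. Section 4 combines these into one formula, with an error that is a power of $\epsilon$. Section 5 identifies the stable orbits with lattice points in a thin strip and counts them.

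**Notation.** The constants $c$ and $C$ do not depend on $\epsilon$ or $z$. An estimate "in $C^k$" also holds for the derivatives up to order $k$.

## 3. Blowup

### 3.1. Scaling and normal forms

For $r>0$ put
$$x=r^{1/2}X,\qquad y=rY,\qquad u=rU,\qquad h=\epsilon r^{-3/2}, \tag{3}$$
and multiply time by $r^{1/2}$. Then $\dot U=h$, and actions are divided by $r^{3/2}$. The new Hamiltonian
$$H_r=\tfrac12Y^2-\tfrac12UX^2+\tfrac12X^4+O(r)$$
is smooth up to $r=0$.

We use two facts about a nondegenerate critical point in one degree of freedom, both valid with smooth parameters ([4]; [10, Propositions 3.1 and 3.2]).

- There is a smooth symplectic chart in which the Hamiltonian is a function of $j=pq$ (saddle) or of $j=(p^2+q^2)/2$ (centre).
- Every smooth function can be written as $\{j,\chi\}+\bar g(j)$ with $\chi$ and $\bar g$ smooth.

The first fact follows from the second by the deformation method. Averaging the generators therefore makes the chart equivariant under those of $\mathcal R$ and $\mathcal E$ that fix the point.

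Since the chart depends on $U$, it adds a term $hH_1$ to the Hamiltonian, with $H_1\circ\mathcal E=-H_1$. Applying the second fact order by order gives, for any prescribed $n$, the normal form
$$K(j,U,h)+O(h^n). \tag{4}$$
The system is invariant under the simultaneous reversal of $Y$, $h$ and time. We choose all transformations to respect this, so $K$ is even in $h$. The same construction works on any region filled by regular closed orbits, with $j$ the action.

For small $u>0$, let $2\pi I_s(u)$ be the area of one separatrix lobe. By (3), $I_s(u)=u^{3/2}/(3\pi)$ times a smooth function equal to $1$ at $u=0$. Let $u_*$ be the inverse function of $I_s$, and put
$$\nu(I)=\frac{2\pi I_s'(u)}{\sqrt{f(u)(1+M(0,0,u))}}\bigg|_{u=u_*(I/2)} .$$
This is a smooth function of $I^{2/3}$, and $\nu(0)=1$.

### 3.2. Away from the separatrix

Fix small $d,I_0>0$. The *regular zones* are the following parts of $\{I\le I_0,\ u_o\le u\le u_i\}$:

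- outer orbits with $u\le0$, or with $I_s(u)\le(1-d)I/2$;
- inner orbits, subject to $I\le(1-d)I_s(u)$ when $u$ is small.

Take $r=|u|+I^{2/3}$ in (3). The zones then become compact families of regular closed orbits and nondegenerate centres. We construct (4) with generators of zero mean. This choice commutes with (3), so it gives one normal form on each zone, with estimates uniform in the scaled variables.

For $I\ge c\epsilon$, the normal form variables $(I/\epsilon,\varphi)$ are close to the frozen ones in two situations.

- They differ by $O(h)$ where $y=0$ and $I\asymp r^{3/2}$. Indeed, the first generator is even in $\varphi$, so it does not change the action at $\varphi\in\pi\mathbb Z$.
- They differ by $O(\epsilon)$ at $u=u_o$ and $u=u_i$. There $\partial_uH=0$ by (A3), so the first generator vanishes.

**Lemma 1.** *Consider a solution in a regular zone for $u_1\le u\le u_2$, with normal form variables $(\epsilon z,\varphi)$, where $z\ge c$. Suppose $h\le h_*$ on this interval, with $h_*$ small. Call $u_2$ the near end in the outer zone, and $u_1$ the near end in the inner zone. Let $\bar z$ be the value of $z$ at the other end. Then*
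$$z(u_2)-z(u_1)=O(h_*),\qquad \varphi(u_2)-\varphi(u_1)=\epsilon^{-1}\int_{u_1}^{u_2}\omega(\epsilon\bar z,u)\,du+O(h_*),$$
*in $C^3$ with respect to $(z,\varphi)$ at the near end.*

*Proof.* With $u$ as time and $K$ in unscaled variables, $(z,\varphi)$ has the Hamiltonian
$$\epsilon^{-2}K(\epsilon z,u,\epsilon)+r^{-1}O(h^{n-2}).$$
Subtract from $\varphi$ the integral of $\epsilon^{-1}\partial_IK(\epsilon z,\cdot)$ from the near end to $u$. This symplectic change removes $K$.

Let $r_*$ be the value of $r$ at the near end. Since $\partial_I^2K=O(1/r)$, each derivative of the remaining Hamiltonian costs at most a factor $C(1+|\ln(r/r_*)|)$. For fixed $k$,
$$\int r^{-1}h^{n-2}\big(1+|\ln(r/r_*)|\big)^k\,du=O(h_*^{n-2}),$$
so the remaining flow is that close to the identity in $C^3$.

Finally, $K$ is even in $h$, so $\partial_IK=\omega+O(\epsilon^2r^{-5/2})$. The last term contributes $O(h_*)$ to the phase. ∎

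### 3.3. Across the separatrix

The leading terms in the next lemma are the classical ones [1, 2, 11, 15]. What we need in addition is uniformity down to $r=0$, with derivatives.

**Lemma 2.** *Let $Z$ be large and $r=(\epsilon Z)^{2/3}$ small, so that $h=1/Z$. Consider a solution with normal form variables $(\epsilon z,\varphi)$ at $U=0$, where $Z/2\le z\le2Z$. Put*
$$\lambda=\varphi+\epsilon^{-1}\int_0^{u_*(\epsilon z/2)}\omega_o(\epsilon z,u)\,du-\frac\pi2 .$$
*If $|\sin\lambda|\ge c$, then at $U=10$ the solution is in the inner regular zone. Its normal form variables $(\epsilon\varrho,\varphi_+)$ there are*
$$\varrho=\frac z2-\frac{\nu(\epsilon z)}{2\pi}\ln|2\sin\lambda|, \tag{5}$$
$$\varphi_+=2\lambda-\pi+\epsilon^{-1}\int_{u_*(\epsilon\varrho)}^{10r}\omega_i(\epsilon\varrho,u)\,du, \tag{6}$$
*up to $O(h\ln^Ch^{-1})$ in $C^3$. Throughout the passage $(X,Y)$ is bounded and the linearised flow is $O(h^{-C})$. In the scaled variables, the two integrals of $\omega$ are smooth functions of the action and of $r\ge0$.*

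The proof is given in the Appendix.

### 3.4. The second Painlevé equation

With $r=\epsilon^{2/3}$ and $s=U$, the limit $r=0$ of (3) is
$$X''=sX-2X^3. \tag{7}$$
Define
$$R_\nu(z,\lambda)=\frac z2-\frac{\ln(1-e^{-2\pi z})}{4\pi}-\frac{\nu}{2\pi}\ln|2\sin\lambda|,\qquad \Xi(z,\lambda)=\arg\big(1+(e^{2\pi z}-1)e^{2i\lambda}\big).$$

**Lemma 3** (Its and Kapaev [8]; see also [6] and [5, §32.11(iii)]). *Let $X$ solve (7), with*
$$X=\sqrt{2z}\,|s|^{-1/4}\Big(\sin\big(\tfrac23|s|^{3/2}+\tfrac32z\ln|s|+l\big)+o(1)\Big),\qquad s\to-\infty .$$
*Put $\lambda=3z\ln2-\frac\pi4-\arg\Gamma(iz)-l$. If $\sin\lambda\ne0$ and $z\neq\ln 2/(2\pi)$, then*
$$\pm X=\sqrt{s/2}+\sqrt{2\varrho}\,(2s)^{-1/4}\Big(\cos\big(\tfrac{2\sqrt2}3s^{3/2}-3\varrho\ln s+l'\big)+o(1)\Big),\qquad s\to\infty,$$
*where $\varrho=R_1(z,\lambda)$ and $l'=-\frac{3\pi}4-7\varrho\ln2+\arg\Gamma(2i\varrho)+\Xi(z,\lambda)$.*

The formula for $l'$ differs in signs from its transcription in [9]. As a check, $\partial_zR_1\,\partial_\lambda\Xi-\partial_\lambda R_1\,\partial_z\Xi=1$, as area preservation requires.

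## 4. The return map

Let $Q$ be the flow map from $u=u_o$ to $u=u_i$. As in [9], assumption (A3) gives $P=\mathcal EQ^{-1}\mathcal EQ$. We work modulo $\mathcal R$ and write $Q(z,w)=(\varrho,\phi)$, where $(\epsilon\varrho,\phi)$ are the inner action and angle at $u_i$. Put
$$\Phi_o(I)=\int_{u_o}^{u_*(I/2)}\omega_o(I,u)\,du,\qquad \Phi_i(I)=\int_{u_*(I)}^{u_i}\omega_i(I,u)\,du .$$

**Lemma 4.** *There are constants $c_o,c_i$ such that*
$$\Phi_o(I)=e_o+I\ln I^{-1}+c_oI+O(I^{5/3}),\qquad \Phi_i(I/2)=e_i-I\ln I^{-1}-c_iI+O(I^{5/3}). \tag{8}$$
*The remainders keep their order under repeated application of $I\partial_I$.*

*Proof.* Take $U_0$ large. For $|u|\ge U_0I^{2/3}$ the frequencies have the form $|u|^{1/2}\Omega(I|u|^{-3/2},|u|)$ with $\Omega$ smooth. The first Birkhoff coefficient of $H_0$ gives
$$\Omega(\iota,0)=1+\tfrac32\iota+O(\iota^2)\ \text{ (outer)},\qquad \Omega(\iota,0)=\sqrt2-3\iota+O(\iota^2)\ \text{ (inner)}.$$
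Expand to second order in $\iota$ and first order in $|u|$, and integrate. The terms linear in $\iota$ produce the logarithms. The other terms produce $e_o$ or $e_i$, multiples of $I$, and $O(I^{5/3})$. By Lemma 2, the integral over $|u|\le U_0I^{2/3}$ is $I$ times a smooth function of $I^{2/3}$. ∎

Let $\beta(z)=\arg\Gamma(iz)-z\ln z+z+\pi/4$. By Stirling's formula, $\beta=O(1/z)$, and this estimate can be differentiated. Define
$$\Theta_o(z)=\epsilon^{-1}\Phi_o(\epsilon z)-\beta(z)-\frac\pi2,\qquad \Theta_i(\varrho)=\epsilon^{-1}\Phi_i(\epsilon\varrho)+\beta(2\varrho)-\pi, \tag{9}$$
and $R(z,\lambda)=R_{\nu(\epsilon z)}(z,\lambda)$.

**Proposition 5.** *There is $\alpha>0$ with the following property. Let $z\ge z_0$ with $\epsilon z$ small, and let $\lambda=w+\Theta_o(z)$ satisfy $|\sin\lambda|\ge\delta/2$. Then*
$$\varrho=R(z,\lambda)+O(\epsilon^\alpha),\qquad \phi=\Xi(z,\lambda)+\Theta_i(\varrho)+O(\epsilon^\alpha), \tag{10}$$
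*in $C^3$ with respect to $(z,\lambda)$. The solution stays within $C(\epsilon z)^{1/3}$ of $S$. Moreover, $c_o-c_i=\gamma$.*

*Proof.* Let $\alpha_1>0$ be a small number, chosen below. Passing between near-end and far-end variables in Lemma 1 costs powers of $L$, which we absorb by decreasing $\alpha$.

*Large $z$.* For $z\ge\epsilon^{-\alpha_1/2}$, compose Lemma 1, Lemma 2 and Lemma 1 again. This gives (10), because $\beta=O(1/z)$ and $\Xi-2\lambda$ is exponentially small.

*Small $z$.* Let $z\le\epsilon^{-\alpha_1}$ and $s_1=\epsilon^{-2\alpha_1}$. First consider (7). Since $H_0$ is invariant under (3), Lemmas 1 and 2 apply to it with $\epsilon=1$, the former also on unbounded intervals. Hence the normal form variables at $s=\mp s_1$ agree with the actions and phases in Lemma 3, up to $O(z^2s_1^{-3/2}L^C)$ in $C^3$.

Along these solutions, the linearised flow from $-s_1$ to any $s\le s_1$ is $O(s_1^C)$. In the regular zones this follows from Lemma 1. In between, it follows from Lemma 2 if $z$ exceeds a large constant. For bounded $z$ it follows from compactness: by Lemma 3 each solution is in a regular zone with small $h$ once $|s|$ is large, and this is an open condition. The linearised flow has determinant one, so a bound of the same form holds between any two times in $[-s_1,s_1]$.

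On this interval the true vector field, scaled with $r=\epsilon^{2/3}$, differs from that of (7) by $O(\epsilon^{2/3}s_1^C)$ in $C^3$. Apply variation of constants to the solution and its first three variations. It shows that the two flow maps differ by $O(\epsilon^{2/3}s_1^{C'})$ in $C^3$. The same holds for the normal form charts at $\pm s_1$. Choose $\alpha_1$ so that these errors are $O(\epsilon^{1/3})$.

For $|s|\ge s_1$ we use Lemma 1. Define
$$k_o=\lim_{a\to0}\Big(\int_{u_o}^{-a}\partial_I\omega_o(0,u)\,du+\tfrac32\ln a\Big),\qquad k_i=\lim_{a\to0}\Big(-\tfrac12\int_a^{u_i}\partial_I\omega_i(0,u)\,du+\tfrac32\ln a\Big).$$
Up to $O(\epsilon^{2/3}s_1^{5/2}+z^2s_1^{-3/2})$, the phases gained before $-s_1$ and after $s_1$ are
$$\frac{e_o}\epsilon-\tfrac23s_1^{3/2}+z\big(L+k_o-\tfrac32\ln s_1\big),\qquad \frac{e_i}\epsilon-\tfrac{2\sqrt2}3s_1^{3/2}-\varrho\big(2L+2k_i-3\ln s_1\big).$$
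Insert these in Lemma 3. The terms with $s_1$ cancel, and we obtain (10) with $\Theta_o$ and $\Theta_i$ replaced by
$$\frac{e_o}\epsilon+z(L+k_o+3\ln2)-\arg\Gamma(iz)-\frac{3\pi}4,$$
$$\frac{e_i}\epsilon-2\varrho\big(L+k_i+\tfrac72\ln2\big)+\arg\Gamma(2i\varrho)-\frac{3\pi}4 .$$

*Matching.* By (8), these expressions agree with (9), up to the permitted error, exactly when
$$c_o=k_o+3\ln2+1,\qquad c_i=k_i+\tfrac72\ln2+1 .$$
Both descriptions of $Q$ hold for $\epsilon^{-\alpha_1/2}\le z\le\epsilon^{-\alpha_1}$. If the first equality failed, the two values of $\lambda$ would differ by a nonzero multiple of $z$, and the two formulas for $\varrho$ would contradict each other. The two formulas for $\phi$ then force the second equality. This proves (10), and $c_o-c_i=\gamma$.

*Distance.* In a regular zone the distance to $S$ is $O((\epsilon z)^{1/2}r^{-1/4})$, with $r\ge c(\epsilon z)^{2/3}$. In the remaining part of the passage, $(X,Y)$ is bounded in the scaling $r=(\epsilon z)^{2/3}$. Both facts give the bound $C(\epsilon z)^{1/3}$. ∎

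By reversibility, the distance bound holds along the whole of each orbit in $\mathcal P_\epsilon(J)$.

## 5. Solving the fixed point equation: proof of the main result

We use throughout that $\nu=1+o(1)$ and
$$\Theta_o'=\ell+O(1),\qquad \Theta_i'=-2\ell+O(1),$$
while the higher derivatives of $\Theta_o$ and $\Theta_i$ are bounded. Define $z_n$ by $\Theta_o(z_n)=n\pi/2$. These points have density $(2+o(1))\ell/\pi$.

### 5.1. All solutions: part $1^\circ$

The equation $P\xi=\pm\xi$ reads $Q(\mathcal E\xi)=\mathcal EQ(\xi)$. Let $\lambda_1,\lambda_2\in(0,\pi)$ be the residues of $\Theta_o(z)\pm w$ modulo $\pi$. The equation becomes
$$\lambda_1+\lambda_2\equiv2\Theta_o(z)\ \ (\mathrm{mod}\ \pi),\qquad \varrho(z,\lambda_1)=\varrho(z,\lambda_2),\qquad \phi(z,\lambda_1)+\phi(z,\lambda_2)\in2\pi\mathbb Z. \tag{11}$$
The symmetric solutions are those with $\lambda_1=\lambda_2$.

Let $Q_{jk}$ and $\tilde Q_{jk}$ be the entries of $\partial(\varrho,\phi)/\partial(z,w)$ at $\xi$ and at $\mathcal E\xi$. Both matrices have determinant one, so
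$$\operatorname{tr}DP-2=(Q_{12}+\tilde Q_{12})(Q_{21}+\tilde Q_{21})-(Q_{11}-\tilde Q_{11})(Q_{22}-\tilde Q_{22}). \tag{12}$$
By (10),
$$\begin{aligned}Q_{12}&=-\tfrac{\nu}{2\pi}\cot\lambda+O(\epsilon^\alpha),& Q_{11}&=\Theta_o'Q_{12}+\partial_zR+O(\epsilon^\alpha),\\ Q_{22}&=\Theta_i'Q_{12}+\partial_\lambda\Xi+O(\epsilon^\alpha),& Q_{21}&=\Theta_i'Q_{11}+\Theta_o'\partial_\lambda\Xi+O(1).\end{aligned} \tag{13}$$

*Non-symmetric solutions are hyperbolic.* The function $R$ is strictly convex in $\lambda$ and even about $\pi/2$. Divide the second equation of (11) by $\lambda_1-\lambda_2$. The implicit function theorem gives
$$\lambda_2=\pi-\lambda_1+O(\epsilon^\alpha)\quad\text{in }C^2 .$$
The integral of $\partial_\lambda\varrho$ between $\lambda_2$ and $\lambda_1$ vanishes. So the remainder formula for the trapezoid rule gives
$$Q_{12}+\tilde Q_{12}=\frac1{\lambda_1-\lambda_2}\int_{\lambda_2}^{\lambda_1}(\lambda-\lambda_2)(\lambda_1-\lambda)\,\partial_\lambda^3\varrho\,d\lambda=O\big(\epsilon^\alpha(\lambda_1-\lambda_2)^2\big),$$
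because $\partial_\lambda^3R$ is odd about $\pi/2$. Also $|Q_{12}-\tilde Q_{12}|\asymp|\lambda_1-\lambda_2|$ and $Q_{21},\tilde Q_{21}=O(\ell^2)$. Hence (12) and (13) yield
$$\operatorname{tr}DP-2=(2+o(1))\,\ell^2(Q_{12}-\tilde Q_{12})^2>0 .$$

*Counting.* For each $n$, the first two equations of (11) define two curves, both parametrised by $\lambda_1$.

- The symmetric curve is $\Theta_o(z)=n\pi/2+\lambda_1-\pi/2$.
- The non-symmetric curve has $z=z_n+O(\epsilon^\alpha)$.

On either curve, the third equation asks that the half-sum of the two values of $\phi$ lie in $\pi\mathbb Z$. Up to a constant, this half-sum is $-2\ell R(z_n,\lambda_1)+O(1)$ in $C^2$. It is therefore strictly concave, with total variation $(2/\pi+o(1))\,\ell\ln\delta^{-1}$. So each curve carries $(2/\pi^2+o(1))\,\ell\ln\delta^{-1}$ solutions. Summing over $n$ proves $1^\circ$.

### 5.2. Stable solutions

Put $\varrho_*(z)=R(z,\pi/2)$ and
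$$A(z)=\frac12-\frac1{2(e^{2\pi z}-1)},\qquad B=\frac1{2A}-A .$$
For $z\ge z_0$ we have $c\le A<\frac12<B$. Define
$$W(z)=(-B^2,\ A^2-B^2)\ \cup\ (0,\ 1-A^2).$$
The two intervals are disjoint, and **their total length is $1$ for every $z$**. This is the origin of the universal constant $4/\pi$.

Introduce the lattice $\Lambda=\frac\pi2\mathbb Z\times\pi\mathbb Z$, of covolume $\pi^2/2$, and the curve
$$\mathcal C_\epsilon(z)=\big(\Theta_o(z),\ \Theta_i(\varrho_*(z))\big).$$
A point $v$ near the curve has coordinates $(z,\theta)$, defined by $v=\mathcal C_\epsilon(z)-(0,2\pi\theta/\ell)$. A related description, by a winding line on a torus, appears in [13].

**Lemma 6.** *Fix $\eta>0$, and let $\epsilon z$ be small. Each stable orbit is attached to a point of $\Lambda$ whose coordinate $z$ differs from that of the orbit by $O(\ell^{-2})$. A lattice point carries:*

- *exactly one stable orbit, if $\theta\in W(z)$ is at distance at least $\eta$ from the endpoints;*
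- *none, if $\theta$ is at distance at least $\eta$ from $W(z)$;*
- *at most two in any case.*

*Proof.* A stable orbit is symmetric, so by (12) stability means $-1<Q_{12}Q_{21}<0$. By (13),
$$Q_{21}=-(2+o(1))\ell^2Q_{12}+O(\ell),$$
so stability forces $Q_{12}=O(1/\ell)$. On the $n$-th symmetric curve we may therefore write $\lambda=\pi/2+2\pi s/\ell$ with $s$ bounded. Then $dz=(2\pi+o(1))\ell^{-2}\,ds$.

At $\lambda=\pi/2$ we have $\partial_zR=A+o(1)$, $\partial_\lambda\Xi=1/A$ and $\Xi\in\pi\mathbb Z$. So (13) gives
$$Q_{12}=\frac{s+o(1)}\ell,\qquad Q_{21}=2\ell\,(B-s+o(1)),\qquad \operatorname{tr}DP=2+8s(B-s)+o(1).$$
Up to $o(1)$, the orbit is thus stable exactly when $s\in(-A,0)\cup(B,B+A)$.

Integrating $Q_{21}\,dz$ gives
$$\phi\equiv\Theta_i(\varrho_*(z_n))+\frac{2\pi}\ell\big(2Bs-s^2+o(1)\big)\pmod\pi .$$
Hence $\phi\in\pi\mathbb Z$ means that a lattice point with first coordinate $n\pi/2$ has $\theta=s^2-2Bs+o(1)$. The map $s\mapsto s^2-2Bs$ sends the two stable intervals bijectively onto the two components of $W$. Strict concavity of $\phi$ limits the number of solutions to two, one on each side of the maximum. ∎

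### 5.3. The mean: part $2^\circ$

Put $t=\epsilon^{-1}$. By (8),
$$\partial_t\mathcal C_\epsilon=(e_o,e_i)+o(1),\qquad \partial_z\mathcal C_\epsilon=\ell\big((1,-2A)+o(1)\big).$$
The curve therefore moves transversally to itself. Let $J'$ be a short interval of fixed length, on which $A$ is nearly constant. As $t$ runs through $[T,T+\Delta]$, the arc over $J'$ sweeps injectively a region of area
$$(1+o(1))\,\Delta\,\ell\int_{J'}(e_i+2Ae_o)\,dz .$$
Its perimeter is $O(\ell+\Delta)=o(\ell\Delta)$. So the number of lattice points swept is asymptotic to the area divided by $\pi^2/2$.

At a fixed lattice point with bounded $\theta$,
$$\frac{d\theta}{dt}=(1+o(1))\frac{\ell}{2\pi}(e_i+2Ae_o).$$
Multiply the number of points by the time each spends with $\theta$ in a bounded interval $W'$, and refine the subdivision of $J'$. The factors $\ell(e_i+2Ae_o)$ cancel. The mean number of lattice points with $(z,\theta)\in J'\times W'$ is therefore
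$$\Big(\frac4\pi+o(1)\Big)|J'|\,|W'|. \tag{14}$$
This is uniform in the position of $J'$. Lemma 6 and $|W|=1$ now give the first claim of $2^\circ$.

For fixed $J$, Proposition 5 and (8) give
$$\mathcal C_\epsilon(z)=t\mathbf e+\mathcal C^L(z)+O(\epsilon^\alpha),\qquad \mathcal C^L=L\,\mathcal C^0+\mathcal C^1 . \tag{15}$$
Here $\mathbf e=(e_o,e_i)$, $\mathcal C^0(z)=(z,-2R_1(z,\pi/2))$, and $\mathcal C^1$ is smooth and independent of $\epsilon$. Since $A'>0$, the curve $\mathcal C^L$ has curvature $\asymp1/L$.

We use Jarník's triangle argument. Three lattice points within $O(1/L)$ of an arc of length $cL^{1/3}$ span an area $O(c^3)+o(1)$. For small $c$ they must be collinear. A line stays within $O(1/L)$ of the curve only along a total length $O(1)$. So each such arc has $O(1)$ relevant lattice points, and there are $O(L^{2/3})$ in all. This completes $2^\circ$.

### 5.4. The variance: part $3^\circ$

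Let $\chi(z,\theta)\ge0$ be smooth, with compact support in $z>\ln2/(2\pi)$. Define $\chi_L$ on the plane by
$$\chi_L\big(\mathcal C^L(z)-(0,2\pi\theta/L)\big)=\chi(z,\theta),$$
and put
$$N_\chi(\mathbf x,L)=\sum_{v\in\Lambda}\chi_L(v-\mathbf x).$$
By Lemma 6 and (15), $N_\epsilon(J)$ lies between two such sums at $\mathbf x=t\mathbf e$. For both of them, $\int\chi$ and $\int\chi^2$ can be taken arbitrarily close to $|J|$.

By (14), the mean of $N_\chi$ tends to $\frac4\pi\int\chi$, and likewise for $\chi^2$. It remains to show that the mean of
$$G=N_\chi^2-N_{\chi^2}=\sum_{k\in\Lambda\setminus0}\ \sum_{v\in\Lambda}\Psi_k(v-\mathbf x,L),\qquad \Psi_k(\mathbf x,L)=\chi_L(\mathbf x)\chi_L(\mathbf x+k),$$
tends to $(\frac4\pi\int\chi)^2$.

*Step 1: the average over the torus.* This is the analogue for our strip of the theorem of Cheng, Lebowitz and Major [3]. Let $p_k(L)=\mathcal C^L(z)$ be the point for which $p_k+k=\mathcal C^L(z')$ also lies on the curve. The two strips cross there at an angle $\asymp|k|/L$. So $\Psi_k$ is supported within $O(1/|k|)$ of $p_k$, and
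$$\int\Psi_k=O\Big(\frac1{L|k|}\Big).$$
The vectors with $|k|\le\eta L$ therefore contribute $O(\eta)$.

For the others, put $\bar\chi(z)=\int\chi\,d\theta$, and use the two values of $\theta$ as coordinates. This gives
$$\int\Psi_k=\frac{4\pi^2}{L^2}\,\frac{\bar\chi(z)\bar\chi(z')}{2|A(z)-A(z')|}+o(L^{-2}).$$
The map $(z,z')\mapsto k$ is injective off the diagonal, with Jacobian $(2+o(1))L^2|A(z)-A(z')|$. The sum over $k$ is thus a Riemann sum. The torus average of $G$ tends to
$$\frac{4\pi^2}{(\pi^2/2)^2}\Big(\int\chi\Big)^2=\Big(\frac4\pi\int\chi\Big)^2 .$$

*Step 2: the average along $\mathbf x=t\mathbf e$.* We have $G=O(L^2)$, and each derivative in $(\mathbf x,L)$ costs a factor $O(L)$. Let $L_0=\ln\epsilon_1^{-1}$. In the Fourier series of $G$ over the dual lattice, the terms with $|m|>L_0^2$ are negligible.

If $e_i/e_o$ is irrational and not Liouville, then $|m\cdot\mathbf e|\ge L_0^{-C}$ for the remaining $m\ne0$. Over a $t$-interval of length $\asymp\epsilon_1^{-1/2}$, one integration by parts removes all these terms. Step 1 then finishes this case.

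In general we average over $L\in[L_0,2L_0]$, with $t=e^L$. Integration by parts removes the terms with $|m\cdot\mathbf e|>e^{-L_0/2}$. The other $m$ are multiples of a single primitive vector $m_0$, since two independent ones would have too small a determinant. If such an $m_0$ exists, split $[L_0,2L_0]$ into three ranges.

- Where $|m_0\cdot\mathbf e|e^L\ge L_0^{20}$, the multiples of $m_0$ are removed too, and Step 1 applies.
- Where $|m_0\cdot\mathbf e|e^L\le L_0^{-20}$, their exponential factors may be replaced by $1$. This gives the average of $G$ over the closed geodesic $m_0\cdot\mathbf x\in\mathbb Z$.
- The range in between has length $O(\ln L_0)$.

By Section 5.3, $G\le CL^{2/3}N_\chi$, and $N_\chi$ has bounded mean on short intervals. So a range of length $O(L_0^{1/4})$ contributes $O(L_0^{-1/12})$ and can be discarded. It remains to treat the geodesic average on windows of length $\asymp L_0^{1/4}$.

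*Step 3: the geodesic.* It lifts to equally spaced parallel lines, whose direction is that of $\mathbf e$ up to $o(1)$. Differentiate $p_k=\mathcal C^L(z)=\mathcal C^L(z')-k$ with respect to $L$. This shows that $dp_k/dL$ is, up to $O(1/L)$, the intersection point of the tangents to $\mathcal C^0$ at $z$ and $z'$.

That point lies in a compact subset of the open fourth quadrant, because $R_1(z,\pi/2)$ is positive and increasing. The vector $\mathbf e$ lies in the open first quadrant. Hence $p_k$ crosses the lines transversally, with a velocity that is constant up to $o(1)$ on the window. It crosses a number of lines that tends to infinity.

Each line meets the support of $\Psi_k$ in a length $O(1/L)$, during an $L$-interval of length $O(1/|k|)$. So the bound $O(1/(L|k|))$ of Step 1 persists on average.

For $|k|\ge\eta L$, the function $\Psi_k$ has support of diameter $O(1/L)$. Up to a uniform error $o(1)$, it is a fixed function translated by $p_k(L)$. By Fubini's theorem, each crossing contributes $\int\Psi_k$ divided by the transversal speed, up to $o(L^{-2})$. The number of crossings is proportional to that speed. The average over the window therefore agrees with the torus average up to $o(L^{-2})$. Summing over $k$ gives the limit of Step 1.

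This proves the statements about the mean and the variance. By the Cauchy–Schwarz inequality, the probability that $N_\epsilon(J)=0$ has upper limit at most $1/(1+4|J|/\pi)$. Take $J=[z_0,(c/C)^3]$ and use the distance bound to obtain the last claim of $3^\circ$.

### 5.5. Every $\epsilon$: parts $4^\circ$ and $5^\circ$

Let $D(z)=\Theta_o(z)+\Theta_i(\varrho_*(z))$ and $I=\epsilon z$. For $z\ge\ln L$ we have
$$2\varrho_*=z-\nu\frac{\ln2}\pi+O(e^{-2\pi z}).$$
So (8) and (9) give
$$\Theta_o=\frac{e_o}\epsilon-\frac\pi2+z(\ell+c_o)+O(z^{-1}+zI^{2/3}),$$
$$D=D_\epsilon+\gamma z-\frac{\ln2}\pi\ln z+O\big(z^{-1}+(z+\ell)I^{2/3}\big), \tag{16}$$
where $D_\epsilon=(e_o+e_i)/\epsilon+L\ln2/\pi+\text{const}$. The remainders keep their order under $z\partial_z$. In particular $D'=\gamma+o(1)$. Also, $W(z)$ tends to $(-\frac14,0)\cup(0,\frac34)$.

Sort the lattice points $v$ by $m=v_1+v_2\in\frac\pi2\mathbb Z$. For given $m$, the coordinate $v_1$ runs through $m+\pi\mathbb Z$, and
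$$\theta=\frac\ell{2\pi}\big(D(z)-m\big). \tag{17}$$

*Proof of $4^\circ$.* Let $\gamma\ne0$ and $F=\Theta_o\circ D^{-1}$. The window $[Z,2Z]$ corresponds to $(2/\pi+o(1))|\gamma|Z$ values of $m$. For bounded $\theta$, formula (17) becomes
$$\theta=\frac{\gamma+o(1)}{2\pi}\big(v_1-F(m)\big).$$
Suppose that $F(m)-m$ is asymptotically equidistributed modulo $\pi$. Then, by Lemma 6, each $m$ carries on average $2|W|/|\gamma|=2/|\gamma|$ stable orbits. This gives $4Z/\pi$ in total, as claimed.

To prove equidistribution, differentiate (16). For fixed $k\ge2$,
$$F^{(k)}=\frac{(-1)^{k-1}(k-2)!}{(\gamma z)^k}\Big(z+\frac{(k-1)\ln2}{\pi\gamma}\,\ell+o(z+\ell)\Big).$$
The two main terms come from $\Theta_o^{(k)}/\gamma^k$ and $-\Theta_o'D^{(k)}/\gamma^{k+1}$. All other terms of the chain rule are absorbed in the error.

Let $k\ge2$ be the least integer for which $\mu=Z^{-k}(Z+\ell(Z))$ is at most $Z^{-1/2}$. Then $\mu\ge Z^{-3/2}$, and $k$ is bounded because $Z\ge L^\eta$. Discard an arbitrarily small proportion of the window around the possible zero of the bracket. This is harmless, since each $m$ carries $O(1)$ orbits.

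On the remaining intervals $|F^{(k)}|\asymp\mu$. Van der Corput's estimate [16, Theorems 5.9 and 5.13] bounds each Weyl sum by
$$O\big(Z\mu^{1/(2^k-2)}+Z^{1-2^{2-k}}\mu^{-1/(2^k-2)}\big)=o(Z).$$
This proves the first formula.

For the second, sum over dyadic windows down to $z\asymp\sqrt L$. Below that there are $O(L^{3/2})$ points $z_n$, and each carries $O(1)$ stable orbits.

Now let $\gamma=0$ and $Z=L^2$. By (16), $D$ varies on $[Z,2Z]$ by $(\ln2)^2/\pi+o(1)<\pi/2$. There are arbitrarily small $\epsilon$ for which $D_\epsilon$ keeps this range at a fixed distance from $\frac\pi2\mathbb Z$. For these $\epsilon$, (17) and Lemma 6 give $N_\epsilon([Z,2Z])=0$. This contradicts both formulas. ∎

*Proof of $5^\circ$.* Let $|\gamma|<3/2$. For a large constant $C$, the function $D$ varies by more than $2\pi$ on $[\ln L,C\ln L]$. If $\gamma=0$, this is due to the logarithmic term in (16). Choose $m\in\frac\pi2\mathbb Z$ such that $D$ takes both values $m\pm1$ on this interval.

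Between consecutive lattice points with this $m$, the quantity $\frac L{2\pi}(D-m)$ changes by at most $|\gamma|/2+o(1)$, which is less than $3/4$. So one of these points has $\theta\in[\eta,\frac34-\eta]$, for a fixed $\eta>0$. By Lemma 6 it carries a stable orbit, and this orbit has $z=O(\ln L)$.

If $|\gamma|\ge3/2$, part $4^\circ$ provides a stable orbit with $z\le2L^{3\eta}$, for any $\eta>0$. In both cases the distance bound completes the proof. ∎

## 6. Future work

Two questions about a fixed window $J$ remain open.

- Is $N_\epsilon(J)$ bounded for almost all $\epsilon$, as conjectured in [9]?
- Is $N_\epsilon(J)$ positive for every small $\epsilon$, once $J$ is long enough?

By Lemma 6, both concern lattice points in a strip of bounded area around a large convex curve. Such counts are expected to follow a Poisson law [3, 14], and part $3^\circ$ confirms its first two moments. A Poisson limit would answer both questions negatively, but we have not proved it. It also remains to decide whether the first bound in $5^\circ$ holds for $|\gamma|\ge3/2$.

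## Appendix. Proof of Lemma 2

We work in the variables (3), uniformly for small $r\ge0$, and write $\mathfrak l=\ln h^{-1}$. Let $\Sigma$ be the section $Y=0$ near the two outer vertices of the figure-eight, identified by $\mathcal R$. Its coordinates are the energy $E$ and $U$.

Let $\mathcal A(E,U)$ be the area enclosed by the frozen orbit if $E<0$, and half of that area if $E>0$. This function is continuous. For $E\ne0$, the return map to $\Sigma$ is
$$(E,U)\mapsto(E-h\mathcal A_U,\ U+h\mathcal A_E)+O(h^2). \tag{18}$$

**Step 1: splitting the return map.** Near the saddle use (4), with $K_j>0$ and with $j>0$ outside the figure-eight. Put $\sigma=\int^UK_j\,dU$. At $h=0$ we have $dE\wedge dU=dj\wedge d\sigma$.

Between the sections $|p|=d_1$ and $|q|=d_1$, the normal form preserves $j$ and adds $h\ln(d_1^2/|j|)$ to $\sigma$. If $|j|\ge ch$, this passage takes time $O(\mathfrak l)$. By Gronwall's inequality the remainder in (4) then contributes $O(h^{n-C})$ in $C^3$, which is negligible for large $n$. Absorb a shift $h\ln d_1$ into each of the two adjacent maps. The passage becomes
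$$(j,\sigma)\mapsto(j,\ \sigma-h\ln|j|). \tag{19}$$

Let $G_h$ be the map from $\Sigma$ to the entrance section. It is smooth, also across $j=0$. By reversibility, the map from the exit section to $\Sigma$ is $G_{-h}^{-1}$. The map $G_hG_{-h}^{-1}$ from exit to entrance is inverted by $h\mapsto-h$. It is therefore the time-$h$ flow of a smooth vector field, up to $O(h^3)$.

Comparing (18) with (19) shows that this vector field has the Hamiltonian
$$F=\mathcal A+\psi(j),\qquad \psi(j)=j\ln|j|-j .$$
So $F$ is smooth. Put $b=F_\sigma$. On $j=0$, $\mathcal A$ is the lobe area and $K_j$ is the saddle exponent, so $b=\nu>0$. We use $(j,F)$ as coordinates for small $|j|$.

The time since the crossing, along the Hamiltonian flow of $\mathcal A$, is
$$\vartheta(j,\mathcal A)=\int_j^0\frac{dj'}{b\big(j',\mathcal A+\psi(j')\big)} .$$
The derivative $\mathcal A_E$ equals $\pi/\omega_o$ outside and $2\pi/\omega_i$ inside. Hence, with $U_*$ the crossing time,
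$$\int_{U_*}^U\omega_o\,dU=\pi\vartheta,\qquad \int_{U_*}^U\omega_i\,dU=2\pi\vartheta . \tag{20}$$
For $j\neq0$, $\vartheta$ is smooth in $(j,\mathcal A,r)$. This proves the last statement of the lemma.

**Step 2: one revolution.** Record the state in the middle of each passage, after half of the shift (19). Let $(j_0,F_0)$ and $(j_1,F_1)$ be consecutive states, with $|j_0|,|j_1|\ge ch$. Let $F$ be the value at the exit between them. Put
$$N=1+|j_0|/h,\qquad \mu=h\mathfrak l^C/N .$$
Note that $h^2\mathfrak l^C=O(\mu)$. Since $|j_0|,|j_1|\ge ch$, each estimate below survives three derivatives $h\partial$, with a larger $C$.

Step 1 gives
$$\int_{j_1}^{j_0}\frac{dj}{b(j,F)}=h+O(h^3), \tag{21}$$
$$F_0=F+\frac h2\,b\ln|j_0|+\frac{h^2}8\,b\,b_F\ln^2|j_0|+O(h^3\mathfrak l^3),$$
with $b$ and $b_F$ evaluated at $(j_0,F)$. The same formula holds for $F_1$, with $(h,j_0)$ replaced by $(-h,j_1)$. Because $\ln|j_0|-\ln|j_1|=O(1/N)$, subtraction gives
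$$F_0-F_1=\tfrac12(j_0-j_1)\big(\ln|j_0|+\ln|j_1|\big)+O(h\mu).$$
On the other hand,
$$\mathcal A_1-\mathcal A_0=\int_{j_1}^{j_0}\ln|j|\,dj-(F_0-F_1).$$
So the change of $\mathcal A$ is the error of the trapezoid rule for $\ln|j|$. Define
$$g(s)=\int_s^{s+1}\ln|s'|\,ds'-\tfrac12\ln|s|-\tfrac12\ln|s+1| .$$
Then
$$\mathcal A_1-\mathcal A_0=(j_0-j_1)\,g\Big(\frac{-j_0}{j_0-j_1}\Big)+O(h\mu)=h\,b(0,\mathcal A_0)\,g(\vartheta_0/h)+O(h\mu). \tag{22}$$
The last step makes relative changes $O(Nh\mathfrak l)$ in the prefactor and in the argument. These are permitted, because $g(s)$ and $sg'(s)$ are $O(N^{-2})$.

Next, $\partial_{\mathcal A}\vartheta=O(Nh)$, so (22) gives
$$\vartheta_1-\vartheta_0=\int_{j_1}^{j_0}\frac{dj}{b(j,\mathcal A_0+\psi(j))}+O(h\mu).$$
For $j\in[j_1,j_0]$,
$$\mathcal A_0+\psi(j)-F=\Big(j-\frac{j_0+j_1}2\Big)\ln|j_0|+O(\mu).$$
The first term on the right is $O(h\mathfrak l)$ and has mean zero on the interval. Comparison with (21) therefore gives
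$$\vartheta_1-\vartheta_0=h+O(h\mu). \tag{23}$$

**Step 3: summation.** Follow the solution from $U=0$, by Lemma 1, to a crossing of $\Sigma$ at which $j$ is small but of order one. There $\varphi\in\pi\mathbb Z+O(h)$. By Section 3.2 and (20),
$$\mathcal A/h=\pi z+O(h),\qquad \vartheta/h\equiv-\lambda/\pi-\tfrac12+O(h)\pmod1 .$$
The step from $\Sigma$ to the middle of the next passage agrees with the flow of $\mathcal A$ for time $h/2$, up to $O(h^2)$. So the first recorded state has $\vartheta/h\equiv-\lambda/\pi+O(h)$.

In the variables $(\mathcal A/h,\vartheta/h)$, the errors in (22) and (23) sum to $O(h\mathfrak l^{C+1})$ in $C^3$. The function $g$ and its derivatives are summable along the orbit. By induction, $\vartheta/h$ stays within $O(h\mathfrak l^{C+1})$ of $-\lambda/\pi+\mathbb Z$. This also ensures $|j|\ge ch$ at every passage.

The total change of $\mathcal A/h$ is $\nu\sum_{k\in\mathbb Z}g(k-\lambda/\pi)$, with the same error. By Euler's product for the sine and Stirling's formula,
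$$\sum_{k=-n}^{n-1}g(k+s)=2n\ln n-2n+\ln n-2\ln n!-\ln\frac{|\sin\pi s|}\pi+o(1)\ \longrightarrow\ -\ln|2\sin\pi s| .$$
Inside the lobes $\mathcal A/h=2\pi\varrho$, so this proves (5).

Stop at a crossing of $\Sigma$ at which $-j$ is of order one. There $\varphi\equiv0\pmod{2\pi}$ and $\vartheta/h\equiv\frac12-\lambda/\pi\pmod1$, up to the same error. Lemma 1 and (20) now give (6).

Finally, the composed maps have bounded derivatives in $(\mathcal A/h,\vartheta/h)$. The changes of coordinates cost a power of $h^{-1}$, and so does a single revolution, which takes time $O(\mathfrak l)$. This gives the bound on the linearised flow. ∎
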